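\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Rul}{\mathfrak{R}}
\newcommand{\Set}{\mathfrak{S}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of rigidity for cone structures of equation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
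Frelik and Kry\'nski proved that an isotrivial cone structure arising from ordinary differential equations is flat when its model is a generic projective curve or a generic ruled surface in $\PP^3$. Their proof analyses specially constructed polynomial models, in the case of surfaces by computer algebra. We give a short proof by hand. The model of a non-flat structure satisfies a non-trivial polynomial differential equation of order at most two and of bounded degree, and a generic model satisfies no such equation. The argument covers systems of any size and of any order at least two, provided the solution space has dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results.} A \emph{cone structure} $\CC$ on an $n$-manifold $M$ assigns to each point $x$, in a smooth way, an immersed submanifold $\CC_x\subset\PP T_xM$. It is \emph{isotrivial}, with \emph{model} $\CC_0\subset\PP^{n-1}$, if all the $\CC_x$ are projective copies of $\CC_0$. It is \emph{flat} if every point lies in a chart in which $\CC_x$ does not depend on $x$.

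The solution space of a system of $m$ ordinary differential equations (ODEs) of order $k+1$ has dimension $n=(k+1)m$ and carries a canonical cone structure. Each of its submanifolds $\CC_x$ is swept out by a one-parameter family of $(m-1)$-planes.

Let $\Rul_m^{n-1}$ be the space of $m$-dimensional immersed submanifolds of $\PP^{n-1}$ ruled in this way. Thus $\Rul_1^{n-1}$ consists of all curves, and $\Rul_2^3$ of the ruled surfaces in $\PP^3$. As in \cite{FK}, the topology is that of $C^\infty$ convergence of local parametrizations on compact sets. We prove the following theorem, over the real and over the complex numbers.

\begin{theorem}\label{thm:main}
Let $m,k\geq1$ and $n=(k+1)m>3$. There is an open dense subset $\Set_m^{n-1}\subset\Rul_m^{n-1}$ with the following property. If an isotrivial cone structure has its model in $\Set_m^{n-1}$ and arises from a system of $m$ ODEs of order $k+1$, then it is flat, and the system is locally contact equivalent to a linear one.
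\end{theorem}

The cases $m=1$ and $(m,n)=(2,4)$ form the main theorem of Frelik and Kry\'nski \cite[Theorem 1.1]{FK}. They expected the other cases to hold as well \cite[Remark 2]{FK}.

The set $\Set_m^{n-1}$ is defined by the non-vanishing of one Wronskian. This condition guarantees that a parametrization $w(\lambda)$ of the model satisfies no polynomial equation $f(w,w',w'')=0$ of degree at most $m+8$. The integrability conditions of an ODE are equations of this form. For a generic model they must therefore hold with $w,w',w''$ as \emph{independent variables}, and flatness follows by looking at the terms with the highest derivatives.

\subsection{Background and motivation.} The flatness problem for isotrivial cone structures comes from the theory of varieties of minimal rational tangents. Hwang \cite{H} approached it through the structure function of an adapted coframe, and Fu and Hwang \cite{FH} applied this method to complete intersections. Among structures arising from ODEs, there are non-flat ones modeled on the twisted cubic \cite{B}, on Cayley's ruled cubic \cite{KM}, and on other homogeneous ruled surfaces \cite{K}. The last two families are governed by dispersionless Lax systems. Theorem \ref{thm:main} says that such models are exceptional.

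We take from \cite{FK} the use of an adapted frame to separate the point of $M$ from the parameter on the model. We also take the integrability conditions \eqref{eq:curve}, \eqref{eq:horizontal} and \eqref{eq:vertical}, which we derive again. For $n=4$, the determinantal form of \eqref{eq:curve} appears in \cite[Remark 1]{FK}.

The difference lies in how these conditions are solved. In \cite{FK} they are evaluated on sums of monomials with carefully chosen exponents, and the resulting equations for the structure functions are solved by comparing powers of $\lambda$. For surfaces this requires a computer calculation, followed by a reduction using the Jacobi identities. Proposition \ref{prop:generic} below replaces all of this.

The flatness criterion, Proposition \ref{prop:flat}, is due to Hwang \cite[Proposition 3.3, Theorem 3.4, Proposition 4.5]{H}. Proposition \ref{prop:linear} is the classical passage from curves and ruled surfaces to linear equations \cite{W}. The idea that most functions satisfy no algebraic differential equation is also classical; compare \cite{RG}. We prove all three propositions, and no result of the cited papers is used in the proof of Theorem \ref{thm:main}.

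\section{Preliminaries}

Let $\K$ be $\mathbb R$ or $\mathbb C$, and let $V=\K^n$. In the complex case ``smooth'' means holomorphic. A prime denotes the derivative in $\lambda$.

\subsection{Cone structures.} As in \cite{FK}, a ruled submanifold comes with its ruling. The ruling of a model $\CC_0\in\Rul_m^{n-1}$ is an immersed curve $Z$ in $\Gr_m(V)$. By a \emph{local parametrization} of $\CC_0$ we mean a smooth map
\[
w=(w_1,\ldots,w_m)\colon\Lambda\to V^m,
\]
on an interval or disc $\Lambda\subset\K$, such that $\lambda\mapsto\spn\{w_1(\lambda),\ldots,w_m(\lambda)\}$ parametrizes an arc of $Z$. The rulings $N_x\subset\Gr_m(T_xM)$ of a cone structure are the fibres of a submersion $\pi\colon N\to M$, with $\dim N=n+1$.

Isotriviality is used here in the same form as in \cite{FK,H}: each point has a neighbourhood $U$ with a smooth \emph{adapted coframe} $\omega\colon TU\to V$, which carries every $N_x$ to $Z$. (A purely pointwise reading is treated in Section \ref{sec:definitions}.) For $u\in V$ let $X_u$ be the vector field with $\omega(X_u)=u$. The \emph{structure function} $c\colon U\to\mathrm{Hom}(\wedge^2V,V)$ is defined by
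\[
[X_u,X_v]=X_{c(u,v)}.
\]

\begin{proposition}\label{prop:flat}
Let $n\geq3$. The structure is flat over $U$ if, at every point of $U$,
\begin{equation}\label{eq:flat}
u\wedge v\wedge c(u,v)=0\qquad\text{for all }u,v\in V.
\end{equation}
\end{proposition}
\begin{proof}
For $u\neq0$, the map $c(u,\cdot)$ induces an endomorphism of $V/\K u$ for which every non-zero vector is an eigenvector. It is therefore the scalar $a(u)=\frac1{n-1}\operatorname{tr}c(u,\cdot)$, which is linear in $u$. By skew-symmetry, $c(u,v)=a(u)v-a(v)u$. In other words, $\dd\omega=-\alpha\wedge\omega$ for the $1$-form $\alpha=a\circ\omega$.

Differentiating gives $\dd\alpha\wedge\omega=0$, so $\dd\alpha=0$ because $n\geq3$. Locally $\alpha=\dd\kappa$. Then $e^\kappa\omega$ is closed, so it is the differential of a chart. In this chart every $N_x$ equals $Z$.
\end{proof}

\subsection{Cone structures of equation type.} The manifold $N$ carries two distributions $\XX\subset\VV$. The first is $\XX=\ker\pi_*$. The second is $\VV(z)=\pi_*^{-1}(z)$, where $z\in N_x$ is viewed as a subspace of $T_xM$.

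\begin{definition}
A cone structure is of \emph{equation type}, and \emph{arises from} the system $y^{(k+1)}=F(t,y,\ldots,y^{(k)})$, $y\in\K^m$, if near each point of $N$ there are coordinates $(t,y_0,\ldots,y_k)$ in which
\[
\XX=\spn\{D\},\qquad \VV=\spn\{D,\partial_{y_k}\},\qquad
D=\partial_t+y_1\partial_{y_0}+\cdots+y_k\partial_{y_{k-1}}+F\partial_{y_k}.
\]
\end{definition}

Here $\partial_{y_i}$ stands for $m$ vector fields. So $N$ is locally the space of $k$-jets, $\VV$ is its Cartan distribution, and $M$ is the space of solutions. Two such coordinate systems differ by a contact transformation taking one system of ODEs to the other.

An adapted coframe and a local parametrization $w$ identify an open part of $N$ with $U\times\Lambda$. There $\XX=\spn\{\partial_\lambda\}$ and $\VV=\spn\{\partial_\lambda,X_w\}$, where $X_w$ stands for $X_{w_1},\ldots,X_{w_m}$.

Put $\VV^0=\VV$ and $\VV^{i+1}=\VV^i+[\XX,\VV^i]$. We have $[\partial_\lambda,X_w]=X_{w'}$, and $[\partial_{y_i},D]\equiv\partial_{y_{i-1}}$ modulo $\partial_{y_k}$ for $i\geq1$. Hence, for $0\leq i\leq k$,
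\begin{equation}\label{eq:flag}
\VV^i=\spn\{\partial_\lambda,X_w,\ldots,X_{w^{(i)}}\}=\XX\oplus\WW^i,\qquad
\WW^i=\spn\{\partial_{y_k},\ldots,\partial_{y_{k-i}}\}.
\end{equation}
We need two consequences of \eqref{eq:flag}. Each $\WW^i$ is integrable. Also, since $\VV^k=TN$, the vectors in $w,w',\ldots,w^{(k)}$ form a basis of $V$ for every $\lambda$.

\begin{proposition}\label{prop:linear}
A flat cone structure of equation type arises from a linear system.
\end{proposition}
\begin{proof}
Use a flat chart $x\in V$, with $\omega=\dd x$, and regard $w(\lambda)$ as an $n\times m$ matrix. Let $\xi(\lambda)$ be the $m\times n$ matrix such that $\xi w^{(j)}=0$ for $j<k$ and $\xi w^{(k)}=\Id$. Repeated differentiation gives
\[
\xi^{(i)}w^{(j)}=0\quad(i+j<k),\qquad \xi^{(i)}w^{(k-i)}=(-1)^i\Id.
\]
So the rows of $\xi,\ldots,\xi^{(k)}$ form a basis of $V^*$, and $t=\lambda$, $y_i=\xi^{(i)}(\lambda)x$ are coordinates on $N$. In these coordinates $X_w=(-1)^k\partial_{y_k}$ and $\partial_\lambda=D$, with $F=\xi^{(k+1)}(t)x$. This $F$ is linear in $y_0,\ldots,y_k$.
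\end{proof}

\subsection{Generic models.} Let $f_1,\ldots,f_r$ be all the monomials of degree at most $m+8$ on the vector space $V^{3m}$. For $w\colon\Lambda\to V^m$, let $R_w(\lambda)$ be the Wronskian of the $r$ functions $f_i(w,w',w'')$.

\begin{definition}
A model belongs to $\Set_m^{n-1}$ if $R_w(\lambda_0)\neq0$ for some local parametrization $w$ and some $\lambda_0\in\Lambda$.
\end{definition}

\begin{proposition}\label{prop:generic}
The set $\Set_m^{n-1}$ is open and dense in $\Rul_m^{n-1}$. If $R_w(\lambda_0)\neq0$ and a polynomial $f$ of degree at most $m+8$ satisfies $f(w,w',w'')=0$ near $\lambda_0$, then $f=0$.
\end{proposition}
\begin{proof}
Functions with non-zero Wronskian are linearly independent, which gives the second claim. The set is open because $R_w(\lambda_0)$ is a polynomial in a finite jet of $w$ at $\lambda_0$.

For density, use the linear independence of the $f_i$ to choose $b_1,\ldots,b_r\in V^{3m}$ with $\det(f_i(b_j))\neq0$. By Hermite interpolation there is a polynomial map $\tilde w\colon\K\to V^m$ with $(\tilde w,\tilde w',\tilde w'')(j)=b_j$ for $j=1,\ldots,r$. The polynomials $f_i(\tilde w,\tilde w',\tilde w'')$ in $\lambda$ are then linearly independent, so their Wronskian $R_{\tilde w}$ is a non-zero polynomial.

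Given any local parametrization $w$, pick $\lambda_0\in\Lambda$ with $R_{\tilde w}(\lambda_0)\neq0$ and put
\[
w_\varepsilon=w+\varepsilon\chi\cdot(\tilde w-w).
\]
In the real case $\chi$ is a compactly supported function equal to $1$ near $\lambda_0$. In the complex case $\chi=1$, and we restrict to any relatively compact subdisc containing $\lambda_0$. For small $\varepsilon$, the map $w_\varepsilon$ still parametrizes a model, and $w_\varepsilon\to w$ as $\varepsilon\to0$. The number $R_{w_\varepsilon}(\lambda_0)$ is a polynomial in $\varepsilon$ which does not vanish at $\varepsilon=1$. Hence it is non-zero for all small $\varepsilon\neq0$.
\end{proof}

\section{Rigidity of structures of equation type}

We prove Theorem \ref{thm:main} first for curves, then for surfaces in $\PP^3$, and then in the remaining cases. Fix an adapted coframe on $U$, a point $x\in U$, and a local parametrization $w$ with $R_w(\lambda_0)\neq0$. All computations take place near $(x,\lambda_0)\in N$. By Propositions \ref{prop:flat} and \ref{prop:linear}, it is enough to prove \eqref{eq:flat} at $x$. Note that $c$ does not depend on $\lambda$.

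\subsection{Structures modeled on curves.}

\begin{theorem}\label{thm:curves}
Let $n>3$. An isotrivial cone structure with model in $\Set_1^{n-1}$ that arises from a scalar ODE is flat, and the equation is locally contact equivalent to a linear one.
\end{theorem}
\begin{proof}
Since $\VV^1=\XX\oplus\WW^1$ with $\WW^1$ integrable, we have $[\VV^1,\VV^1]\subset\VV^2$. In particular $[X_w,X_{w'}]$ lies in $\VV^2$, so by \eqref{eq:flag}
\begin{equation}\label{eq:curve}
c(w,w')\wedge w\wedge w'\wedge w''=0.
\end{equation}
At the fixed point $x$, the components of \eqref{eq:curve} are polynomials of degree $5$ in $w,w',w''$. Proposition \ref{prop:generic} gives $c(u,v)\wedge u\wedge v\wedge e=0$ for all $u,v,e\in V$. Since $n>3$, this implies \eqref{eq:flat}.
\end{proof}

\subsection{Structures modeled on surfaces in $\PP^3$.}

For any $m\geq2$, write $u=w_1$ and $v=w_2$. By \eqref{eq:flag}, the integrable distribution $\WW^0$ contains vector fields
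\[
L_1=X_u+p\,\partial_\lambda,\qquad L_2=X_v+q\,\partial_\lambda,
\]
where $p$ and $q$ are functions on $N$. Their bracket is
\begin{equation}\label{eq:bracket}
[L_1,L_2]=X_{c(u,v)}+pX_{v'}-qX_{u'}+\big(pq'-qp'+X_u(q)-X_v(p)\big)\partial_\lambda.
\end{equation}

\begin{theorem}\label{thm:surfaces}
An isotrivial cone structure with model in $\Set_2^3$ that arises from a pair of second-order ODEs is flat, and the system is locally contact equivalent to a linear one.
\end{theorem}
\begin{proof}
Here $L_1$ and $L_2$ span $\WW^0$, so $[L_1,L_2]=gL_1+hL_2$ for some functions $g$ and $h$. By \eqref{eq:bracket},
\begin{align}
c(u,v)&=gu+hv+qu'-pv',\label{eq:horizontal}\\
pq'-qp'&=gp+hq-X_u(q)+X_v(p).\label{eq:vertical}
\end{align}
The determinant $\Delta=\det(u,v,u',v')$ is non-zero and depends only on $\lambda$. Cramer's rule applied to \eqref{eq:horizontal} gives $(g,h,p,q)=(G,H,P,Q)/\Delta$. Here $G,H,P,Q$ are polynomials of degree $5$ in $u,v,u',v'$ whose coefficients are functions on $U$. In particular,
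\[
P=\ell(u'),\qquad Q=\ell(v'),\qquad\text{where}\quad \ell=\det\big(u,v,c(u,v),\,\cdot\,\big)\in V^*.
\]
Multiplying \eqref{eq:vertical} by $\Delta^2$ gives
\[
PQ'-QP'=GP+HQ-\Delta\big(X_u(Q)-X_v(P)\big).
\]
At the fixed point $x$, this is a polynomial equation of degree $10=m+8$ in $u,v,u',v',u'',v''$. By Proposition \ref{prop:generic}, it holds identically in these six vectors.

The second derivatives enter only through $P'$ and $Q'$, and the terms containing them are
\[
\ell(u')\,\ell(v'')-\ell(v')\,\ell(u'').
\]
This expression must therefore vanish identically. Setting $u''=0$ and $v''=u'$ gives $\ell(u')^2=0$ for all $u,v,u'\in V$. Thus $\ell=0$ for all $u$ and $v$, which is \eqref{eq:flat}.
\end{proof}

\subsection{Structures modeled on other ruled submanifolds.}

\begin{theorem}\label{thm:rest}
The conclusion of Theorem \ref{thm:main} holds for $m\geq2$ and $(m,n)\neq(2,4)$.
\end{theorem}
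\begin{proof}
The bracket \eqref{eq:bracket} lies in $\WW^0\subset\VV$. Therefore
\[
c(w_1,w_2)\wedge w_1\wedge\cdots\wedge w_m\wedge w_1'\wedge w_2'=0.
\]
This equation has degree $m+4$, so by Proposition \ref{prop:generic} it holds for arbitrary vectors $w_1,\ldots,w_m,w_1',w_2'$. In the present cases $n-m=km\geq3$, so any three independent vectors extend to $m+3$ independent ones. Hence $c(w_1,w_2),w_1,w_2$ are never independent, which is \eqref{eq:flat}.
\end{proof}

Proposition \ref{prop:generic} and Theorems \ref{thm:curves}--\ref{thm:rest} prove Theorem \ref{thm:main}.

\begin{example}
If $\CC_0$ lies in a hypersurface of degree at most $m+8$, then $w_1$ satisfies the equation of that hypersurface, and $\CC_0\notin\Set_m^{n-1}$. This excludes rational normal curves, quadrics and Cayley's cubic, in agreement with the known non-flat examples. We do not claim that $\Set_m^{n-1}$ is the largest set for which the theorem holds.
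\end{example}

\subsection{Variants of the definitions.}\label{sec:definitions}

The proof is complete. We add that it is insensitive to two conventions: the smoothness of the projective equivalences, and the marking of the ruling.

In \cite{FK} isotriviality is defined point by point, and the existence of smooth adapted frames is taken for granted. For generic models it can be justified as follows.

\begin{proposition}\label{prop:pointwise}
Let $\CC_0\in\Set_m^{n-1}$ have ruling $Z$, where $n\geq m+2$. Assume only that each $N_x$ is projectively equivalent to $Z$. Then near any $x_0\in M$ there is a coframe which carries $N_{x_0}$ to $Z$ and, near each point of $N_{x_0}$, identifies $N$ with the product of a neighbourhood of $x_0$ and an arc of $Z$.
\end{proposition}
\begin{proof}
Let $\Gamma=\mathrm{PGL}(V)$. If the vector field on $\Gr_m(V)$ induced by $A\in\mathfrak{gl}(V)$ is tangent to $Z$, then $Aw_1\wedge w_1\wedge\cdots\wedge w_m\wedge w_1'=0$. By Proposition \ref{prop:generic} this is an identity, so $A$ is scalar. Hence there are points $z_1^0,\ldots,z_s^0\in Z$ such that no non-zero element of the Lie algebra of $\Gamma$ is tangent to $Z$ at all of them.

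Shrink $M$ and choose any coframe carrying $N_{x_0}$ to $Z$. It defines a map $\phi\colon N\to\Gr_m(V)$. For $\gamma\in\Gamma$ and points $z_1,\ldots,z_j$ in a common fibre of $N$, put
\[
\Psi_j(\gamma,z_1,\ldots,z_j)=(\gamma\phi(z_1),\ldots,\gamma\phi(z_j)).
\]
The image of $\Psi_j$ lies in the image of the manifold $\Gamma\times Z^j$ under the action map. By Sard's theorem, $\rk\Psi_j\leq\dim\Gamma+j$ everywhere.

Near $(1,z_1^0,\ldots,z_s^0)$, the map $\Psi_s$ is an immersion on the fibres over $M$, which have dimension $\dim\Gamma+s$. So it has constant rank there, and its level set through this point is a local section $x\mapsto(\gamma(x),z_1(x),\ldots,z_s(x))$.

Put $\psi(z)=\gamma(x)\phi(z)$ for $z\in N_x$. On the submanifold of points $(\gamma(x),z_1(x),\ldots,z_s(x),z)$ we have $\Psi_{s+1}=(\mathrm{const},\psi)$. At these points, therefore, $\rk\Psi_{s+1}\geq\rk\Psi_s+\rk\psi$, which forces $\rk\psi\leq1$. Since $\psi$ is an immersion on each $N_x$, it is locally a submersion onto an arc of $Z$. Composing the initial coframe with a local lift of $\gamma$ to $\mathrm{GL}(V)$ gives the required coframe.
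\end{proof}

The proofs of Theorems \ref{thm:curves}--\ref{thm:rest} use only a neighbourhood of $(x_0,\lambda_0)$ in $N$. So under the pointwise reading they give one chart around $x_0$ in which the structure is translation invariant near every point of $N_{x_0}$. The system is again locally equivalent to a linear one, because Proposition \ref{prop:linear} is local on $N$.

\begin{remark}
The set $\Set_2^3$ is also open and dense when $\Rul_2^3$ is topologized as a set of surfaces, without reference to rulings. Density is clear, since convergence of rulings implies convergence of surfaces.

For openness, Proposition \ref{prop:generic} shows that near $\lambda_0$ no open piece of the surface is developable or lies in a quadric. After moving $\lambda_0$ slightly, we find a patch with two distinct asymptotic directions on which the second family of asymptotic curves does not consist of lines, since a doubly ruled surface is a quadric. Both properties persist for nearby surfaces. On this patch the ruling is thus the unique straight asymptotic family, and it depends continuously on the surface.
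\end{remark}

\end{document}
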